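# Algebraic tails are unavoidable for Navier–Stokes flows in the half space and in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

Let $\Omega=\mathbb R^n_+$ with $n\ge2$, or $\Omega=\mathbb R^n$ with $n=3$. Consider
$$\partial_tu-\Delta u+\nabla p=-f,\qquad f=u\cdot\nabla u,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=a .$$
Call $a\in L^2_\sigma(\Omega)$ *localized* if $|a(x)|\le Ce^{-c|x|^2}$ for some $c>0$. Bounded compactly supported data are examples. Let $u$ be the strong solution, with maximal existence time $T^*$. Must the flow lose its localization?

### Previous results

In the half space, Desch, Hieber and Prüss (2001) showed that the Stokes flow need not preserve $L^1$. Han (2018, 2022) described the non-integrable part of the nonlinear flow. Li, Wang and Xie (2026), the starting point of this paper, prove $|u|\ge c(t)|x|^{-n}$ in a cone **provided** a solution-dependent coefficient $\mathscr A(t)$ is nonzero. They also give two sufficient conditions for this.

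In the whole space, Dobrokhotov–Shafarevich (1994), Brandolese–Meyer (2002) and Brandolese–Vigneron (2007) showed that decay faster than $|x|^{-n-1}$ requires non-generic orthogonality relations. McOwen and Topalov obtained spatial expansions to all orders. Brandolese (2004) showed that symmetry can cancel several successive terms.

The lower bounds in these works are conditional or generic. They do not exclude the cancellation of *all* terms, which does occur for radial vortices in $\mathbb R^2$. To my knowledge, it was unknown whether this can happen in $\mathbb R^3$ or in a half space, even for small data in $C_c^\infty$. Attributions not taken from the source paper are from memory.

### New results

Say that $u$ **has an algebraic tail** if there are an integer $m\ge n$ and homogeneous harmonic polynomials $H_t$ of degree $m-n+1$, real analytic in $t\in(0,T^*)$ and **not identically zero**, such that for each $t\in(0,T^*)$
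$$u(x,t)=\nabla\frac{H_t(x)}{|x|^{2m-n}}+o(|x|^{-m})\qquad(|x|\to\infty).\tag{1}$$
The limit is uniform in all directions in $\mathbb R^3$, and in every cone $x_n\ge c|x|$, $c>0$, in $\mathbb R^n_+$. For all $t$ outside a discrete set, $|x|^m|u(x,t)|$ then has a positive limit along almost every ray.

**Theorem 1.** *Let $a$ be any nonzero localized datum. Then $u$ has an algebraic tail in each of the following cases:*

1. *$\Omega=\mathbb R^2_+$, with no further assumption;*
2. *$\Omega=\mathbb R^3$, $\mathbb R^3_+$ or $\mathbb R^4_+$, and $T^*=\infty$;*
3. *$\Omega=\mathbb R^3$ or $\mathbb R^n_+$, and $\|a\|_{L^n}$ is below a dimensional constant.*

**Theorem 2.** *Let $a$ be any nonzero localized datum. For all real $\alpha$ outside a locally finite set, the solution with datum $\alpha a$ has an algebraic tail, whether or not it is global.*

Thus a nonzero three-dimensional flow from a localized datum that is rapidly decreasing on some time interval would have to blow up. In three dimensions the effect is nonlinear: the Stokes flow from $(\partial_2\psi,-\partial_1\psi,0)$, $\psi\in C_c^\infty(\Omega)$, keeps Gaussian decay. I do not treat general Schwartz data, or the exceptional amplitudes in Theorem 2.

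The proof is by contradiction. If there is no tail, $u$ decays faster than every power of $|x|$ (§3), and then like a Gaussian (§4). It follows that $u$ has a nonzero Hermite profile as $t\to\infty$ (§5). No such profile is compatible with the absence of a tail (§6).

## 2. Preliminaries

### 2.1 Standard facts

We use the following classical results (Weissler 1980, Kato 1984, Ukai 1987, Kozono 1989; for analyticity see also Henry, *Geometric Theory of Semilinear Parabolic Equations*, §3.4).

* **(a)** For $2\le p<\infty$ and $T<T^*$, we have $u\in C([0,T];L^p)\cap C((0,T];W^{2,p})$, and $\sqrt t\,\nabla u$ is bounded in $L^p$ on $(0,T]$. The energy equality holds, and $t\mapsto u(t)\in L^p$ is real analytic for $t>0$. For $p>n$, Picard iteration gives holomorphic dependence on complex data in $L^p_\sigma$, on a time interval depending only on their norm.
* **(b)** If $\|a\|_n$ is small, then $T^*=\infty$ and $\sqrt t\,\|u(t)\|_\infty\le C\|a\|_n$.
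* **(c)** If $n=2$, then $T^*=\infty$ and $\|u(t)\|_2$ is bounded by a negative power of $t$ (Borchers–Miyakawa 1988, Fujigaki–Miyakawa 2001).

In every case of Theorem 1,
$$T^*=\infty,\qquad \|u(t)\|_\infty=O(t^{-1/2-\delta})\ \text{ as }t\to\infty,\ \text{ for some }\delta>0.\tag{2}$$
Indeed, by (b) applied at time $t/2$, it suffices that $\|u(t)\|_n$ decay like a power. For $n=2$ this is (c). For $n\ge3$, the norm $\|u\|_n$ is small at some time, by assumption or, when $n\le4$, by the energy equality and Sobolev's inequality. Then (b) gives $\|u\|_\infty=O(t^{-1/2})$, and we interpolate with $L^2$.

By scaling, assume $|a|\le Ce^{-|x|^2}$. Fix $q\in(n,\infty)$, with $n/q>1-2\delta$ whenever (2) is assumed. Put
$$\sigma=\tfrac12+\tfrac1{2q},\qquad |h|_N=\|\langle x\rangle^Nh\|_q .$$
We often use $\|h\|_\infty\le C\|h\|_q^{1-n/q}\|\nabla h\|_q^{n/q}$. We write $E$ for the fundamental solution of $-\Delta$ and $\mathbb P$ for the Leray projection on $\mathbb R^n$.

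### 2.2 Two representation formulas

In the half space write $x=(x',y)$. A hat denotes the Fourier transform in $x'$, with frequency $\xi=r\theta$, $r>0$, $|\theta|=1$. Following Ukai, define
$$\widehat{Wh}(\xi,y)=\hat h'(\xi,y)+r\theta\int_y^\infty e^{-r(z-y)}(-\theta\cdot\hat h'+i\hat h_n)(\xi,z)\,dz.\tag{3}$$
Integration by parts shows that $W$ annihilates gradients, and that $\widehat{Wh}=\hat h'+i\theta\hat h_n$ when $\operatorname{div}h=0$. So $W$ is obtained from the Helmholtz projection $\mathbb P_\Omega$ and tangential Riesz transforms, and is bounded on $L^q$. For $x'\ne z'$ its kernel is $2\nabla'\nabla E(x-z)1_{z_n>x_n}$.

On $L^2_\sigma$ the map $W$ is an isometry, because the cross term $r^{-1}\partial_y|\hat h_n|^2$ integrates to zero. Likewise $\|\nabla Wu\|_2=\|\nabla u\|_2$.

The field $Wu$ solves the Dirichlet heat equation with source $-Wf$. Its $y$-derivative on the boundary is the wall shear $g=\partial_yu'|_{y=0}$. Hence
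$$g(t)=\int_0^\infty\!\beta_t(y)(We^{t\Delta'}a)(\cdot,y)\,dy-\int_0^t\!\!\int_0^\infty\!\beta_{t-s}(y)(We^{(t-s)\Delta'}f(s))(\cdot,y)\,dy\,ds,\tag{4}$$
where $\beta_t(y)=\frac yt(4\pi t)^{-1/2}e^{-y^2/4t}$. Note that $\|\beta_t\|_{q'}=Ct^{-\sigma}$ and $\|\beta_t\|_1=Ct^{-1/2}$.

Let $h^e$ be the extension with $h'$ even and $h_n$ odd in $y$. Then $\Delta u^e=(\Delta u)^e+2g\delta_{\partial\Omega}$, so
$$u^e=\mathbb Pb,\qquad b(t)=e^{t\Delta}a^e-\int_0^te^{(t-s)\Delta}(f^e+2g\delta_{\partial\Omega})(s)\,ds.\tag{5}$$
For $\Omega=\mathbb R^3$ we use (5) with $h^e=h$ and $g=0$.

Suppose two weights satisfy $w(x+z)\le C_0w_0(x)e^{|z|^2/(\kappa\tau)}$ with $\kappa>4$. Young's inequality gives, for $i=0,1$,
$$\begin{gathered}\|w\nabla^ie^{\tau\Delta}h\|_q\le C\tau^{-i/2}\|w_0h\|_q,\qquad \|we^{\tau\Delta'}h\|_q\le C\|w_0h\|_q,\\ \|w\nabla^ie^{\tau\Delta}(g\delta_{\partial\Omega})\|_q\le C\tau^{\sigma-1-i/2}\|w_0g\|_{L^q(\partial\Omega)},\end{gathered}\tag{6}$$
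with $C=C(n,q,\kappa,C_0)$. For bounded $\tau$ this applies to $w=w_0=\langle x\rangle^N$. When inserting (4) into (5), we use
$$\int_s^t(t-\tau)^{\sigma-1-i/2}(\tau-s)^{-\sigma}d\tau=C(t-s)^{-i/2}.$$

### 2.3 A weighted estimate with subexponential constants

Let $(T,X)$ denote either $(\mathbb P,x)$ or $(W,(x',0))$. Put $Z=z-x+X$. On its support, the kernel of $T$ is $K(X-Z)$, where $K$ consists of second derivatives of $E$, and $|Z|\le|z|$ there. Let $T_j$ have the kernel
$$K_j(X,Z)=(-Z\cdot\nabla)^jK(X)/j!$$
on the same support. Thus $T_jh$ is homogeneous of degree $-n-j$ in $X$ (at fixed $y$ when $T=W$), and $|T_jh|\le C_N|X|^{-n-j}|h|_N$ for $j\le N-n$.

Subtracting these Taylor terms is a device from unique continuation, used by Sawyer (1984).

**Lemma 3.** *For each $\Lambda>1$ there is $C$ such that, for all integers $N\ge0$ and all $h$ with $|h|_N<\infty$,*
$$\Big\||X|^N\Big(Th-\sum_{0\le j\le N-n}T_jh\Big)\Big\|_q\le C\Lambda^N\||x|^Nh\|_q .$$

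*Proof.* Let $\lambda=\sqrt\Lambda$. The roots of $s\mapsto(X-sZ)\cdot(X-sZ)$ have modulus $|X|/|Z|$. Cauchy's estimate therefore gives $|K_j|\le C|X|^{-n}(\lambda|Z|/|X|)^j$.

Divide space into the shells $\lambda^i\le|X|<\lambda^{i+1}$. The part of $T$ connecting equal or adjacent shells has weighted norm at most $C\lambda^{2N}$, by $L^q$ boundedness. On all other pairs of shells, $|K(X-Z)|\le C(|X|+|Z|)^{-n}$.

Let $L$ be the remaining kernel, including the subtracted terms. If $|Z|\le\lambda^{-2}|X|$, it is the tail of the Taylor series, and
$$|L|\le C\lambda^N|X|^{-n}(|Z|/|X|)^{N-n+1}.$$
Otherwise, estimating each term gives $|L|\le C\lambda^{2N}|Z|^{-n}(|Z|/|X|)^N$. In both cases
$$|X|^N|L|\,|z|^{-N}\le \frac{C\Lambda^N}{|Z|^{n-1}(|X|+|Z|)}.$$

The last kernel is bounded on $L^q$ by Schur's test for homogeneous kernels, preceded by Minkowski's inequality in $y$ when $T=W$. The test requires that $|Z|^{1-n}(1+|Z|)^{-1}$ be integrable on $\mathbb R^n$ against $|Z|^{-n/q}$, respectively $|Z'|^{-(n-1)/q}$. This holds because $n<q<\infty$. ∎

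We also use an elementary **vanishing principle**: a finite sum $S$ of homogeneous functions of degrees $\ge-N$ is zero if $|X|^NS\in L^q(|X|>1)$.

## 3. The far-field alternative

Let $(P_N)$ be the statement
$$\sup_{0<t\le T}\big(|u(t)|_N+\sqrt t\,|\nabla u(t)|_N+t^\sigma|g(t)|_N\big)<\infty\quad\text{for every }T<T^*.$$

**Proposition 4.** *$(P_{n-1})$ holds. If $m\ge n$ and $(P_{m-1})$ holds, then (1) holds with a real analytic family $H_t$, possibly zero. If $H_t=0$ for all $t$, then $(P_m)$ holds.*

*Proof.* **Step 1: the starting point.** For $N=n-1$ nothing is subtracted in Lemma 3. Let $A$ be the Stokes operator. Formulas (4)–(6), applied to the linear problem, give
$$|\nabla^ie^{-tA}\mathbb P_\Omega h|_{n-1}\le C_Tt^{-i/2}|h|_{n-1}\qquad(i=0,1).$$
Regard $u$ as the solution $v$ of the linear Volterra equation
$$v=e^{-tA}a-\int_0^te^{-(t-s)A}\mathbb P_\Omega(u\cdot\nabla v)\,ds.$$
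Since $\|u(s)\|_\infty\le Cs^{-n/2q}$ and $n/2q<1/2$, its Neumann series converges both with and without the weight. This bounds $u$ and $\nabla u$. Then (4) bounds $g$.

**Step 2: the expansion.** Assume $(P_{m-1})$. Since $2m-2\ge m$, we have $|f(t)|_m\le Ct^{-1/2-n/2q}$. Apply Lemma 3 with $N=m$ in (4). The homogeneous terms of degree $>-m$ vanish, by $(P_{m-1})$ and the vanishing principle. Thus
$$g=g_1+g_*1_{|x'|>1},\qquad |g_1(t)|_m+\sup_{|x'|=1}|g_*(x',t)|\le Ct^{-\sigma},$$
where $g_*$ is smooth and homogeneous of degree $-m$ in $x'\neq0$.

Write $b=b_1+b_2$ in (5), where $b_2$ is the contribution of $g_*1_{|x'|>1}$. By (6),
$$|b_1|_m+\sqrt t\,|\nabla b_1|_m\le C.\tag{7}$$
The estimates that follow are locally uniform in $t>0$. We have $|b_2|\le C\langle x'\rangle^{-m}e^{-cy^2}$, and the same bound holds for $\nabla b_2$ when $|y|\ge1$. Hence, for $R\ge1$,
$$\|b\|_{L^q(R<|x|<2R)}\le CR^{-m+(n-1)/q},\qquad \|b\|_{L^1(R<|x|<2R)}\le CR^{n-m-1/q}.\tag{8}$$

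Now $u^e=b+\nabla\phi$, where $\phi(x)=\int\nabla E(x-z)\cdot b(z)\,dz$. Expand the kernel to order $m-n$ for $|z|<|x|/2$. Use the first bound in (8) and Hölder's inequality near $z=x$, and the second bound elsewhere. This gives
$$\phi=\sum_{j=0}^{m-n}\Phi_j+\psi,\qquad \psi=O(|x|^{1-m-1/q}),\tag{9}$$
where $\Phi_j$ is harmonic on $\mathbb R^n\setminus\{0\}$ and homogeneous of degree $1-n-j$, and $\nabla\Phi_j=T_jb$.

Let $x$ be large and in one of the allowed cones. Take a ball $B$ centered at $x$, of radius $c|x|$, inside a slightly larger cone. Then $\|b\|_{W^{1,q}(B)}=o(|x|^{-m})$. If $\chi$ is a cutoff for $B$, the function $\psi-\nabla E*(\chi b)$ is harmonic on $\frac12B$. The interior gradient estimate and the boundedness of $\mathbb P$ on $W^{1,q}\subset L^\infty$ give
$$|b(x)|+|\nabla\psi(x)|\le C|x|^{-1}\|\psi\|_{L^\infty(B)}+C\|b\|_{W^{1,q}(B)}=o(|x|^{-m}).$$
By $(P_{m-1})$ we have $u=o(|x|^{1-m})$, so $\Phi_j=0$ for $j<m-n$. Kelvin's transform gives $\Phi_{m-n}=H_t/|x|^{2m-n}$. This proves (1).

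**Step 3: analyticity.** For a test field $\chi$ supported in $\Omega\setminus\{0\}$, (8) and (9) give
$$I_R(t):=R^m\int u(Rx,t)\cdot\chi\,dx=\int\nabla\Phi_{m-n}\cdot\chi\,dx+O(R^{-1/q}).\tag{10}$$
On a fixed complex disc about any $t_0\in(0,T^*)$, the function $I_{2R}-I_R$ is holomorphic and $O(R^m)$. On the real diameter it is $O(R^{-1/q})$. By the two-constants theorem it is $O(R^{-1/2q})$ on a smaller disc independent of $R$. Summing over dyadic $R$ shows that the limit in (10) is analytic. So is $H_t$.

**Step 4: the case $H\equiv0$.** In the half space, the no-slip condition gives $b'=-\nabla'\phi$ on $y=0$. By (9), $R^mb'(Rx',0,t)\to0$ in distributions on $x'\ne0$. On the other hand, $b_1=o(|x|^{-m})$, and dominated convergence gives
$$R^mb_2'(Rx',0,t)\longrightarrow-\int_0^t\frac{g_*(x',s)}{\sqrt{\pi(t-s)}}\,ds .$$
Abel's operator is injective, so $g_*=0$ for almost every time.

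Thus $b=b_1$ in both geometries. All $T_jb$ with $j\le m-n$ vanish. So do $T_j\partial_ib=\partial_iT_{j-1}b$, where $T_{-1}=0$. Lemma 3 and (7) now give $(P_m)$. The bound on $g$ extends to every time by continuity and Fatou's lemma. ∎

Consequently, **either $u$ has an algebraic tail, or $(P_N)$ holds for all $N$.** Taking $m=n$ also shows that $u(t)\in L^1$ either for all times or only for a discrete set of times.

In §§4–6 we assume $a\ne0$, (2), and $(P_N)$ for all $N$, and derive a contradiction.

## 4. Rapid decay implies Gaussian decay

**Proposition 5.** *For every $\kappa>4$, with $w=e^{|x|^2/(\kappa(1+t))}$,*
$$\sup_{t>0}\big(\|wu\|_q+\sqrt t\,\|w\nabla u\|_q+t^\sigma\|wg\|_q\big)<\infty .$$

*Proof.* Put $S=|x|^2/(\kappa(1+t))$ and $w_N=(1+S/N)^N$. Since
$$\frac{|x+z|^2}{1+t}\le\frac{|x|^2}{1+s}+\frac{|z|^2}{t-s},$$
we have $w_N(x+z,t)\le w_N(x,s)e^{|z|^2/(\kappa(t-s))}$. So (6) applies uniformly in $N$. Let $M_N(t)$ be the expression in the proposition with $w_N$ in place of $w$, and let $M_N=\sup_tM_N(t)$.

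The weight $w_N$ is a sum of $N+1$ monomials in $|x|^2$ with positive coefficients. Apply Lemma 3 to each monomial, first in (4) and then in (5). In each formula the subtracted terms add up to zero, by the vanishing principle. Absorbing powers of $N$, we obtain for every $\Lambda>1$
$$M_N(t)\le C_\Lambda\Lambda^N\Big(1+\int_0^t\Big(\frac t{t-s}\Big)^\sigma\|w_Nf(s)\|_q\,ds\Big).\tag{11}$$

We have $\|w_Nf(s)\|_q\le s^{-1/2}\|u(s)\|_\infty M_N(s)$. By (2), the part $s>T_0$ of the integral is at most $CT_0^{-\delta}\sup_{s\le t}M_N(s)$. It can be absorbed for $T_0$ large depending on $N$. Hence each $M_N$ is finite.

To control the growth in $N$ we use that $f$ is quadratic. For large $N$, write $N=N_1/2+N_2$ with integers $N/2\le N_1,N_2\le3N/4$. Then $w_{N_1}^{1/2}w_{N_2}\ge(1+4S/(3N))^N$. Given $\eta>0$, distinguish the cases $S\le\eta N$ and $S>\eta N$ to get
$$w_N\le(1+\eta)^N+\vartheta^Nw_{N_1}^{1/2}w_{N_2},\qquad\vartheta=\frac{1+\eta}{1+4\eta/3}<1.$$
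Since $|\nabla w_N|\le\sqrt{N/(1+t)}\,w_N$, we have $\|w_Nu\|_\infty\le C\sqrt N\,t^{-n/2q}M_N$. Therefore
$$\|w_{N_1}^{1/2}w_{N_2}f(s)\|_q\le CN\,M_{N_1}^{1/2}M_{N_2}\;s^{-1/2-n/4q}\|u(s)\|_\infty^{1/2}.$$
By the choice of $q$, the function of $s$ on the right is $O(s^{-1+c})$ at zero and $O(s^{-1-c})$ at infinity, for some $c>0$. So (11) yields, for every $\Lambda>1$,
$$M_N\le C_\Lambda\Lambda^N\big((1+\eta)^N+\vartheta^NM_{N_1}^{1/2}M_{N_2}\big).$$

Take $\Lambda\vartheta<1$. By induction $M_N^{1/N}$ is bounded. Its upper limit $L$ satisfies $L\le\Lambda\max(1+\eta,\vartheta L)$, so $L\le\Lambda(1+\eta)$. Letting $\Lambda\downarrow1$ and then $\eta\downarrow0$ gives $L\le1$.

Finally, let $0<c<1$ and choose $\eta>0$ with $\log(1+\eta)>c\eta$. On the shell $\eta N\le S<\eta(N+1)$ we have $e^{cS}\le C\big(e^{c\eta}/(1+\eta)\big)^Nw_N$. Summing over $N$ proves the claim with $\kappa/c$ in place of $\kappa$, which suffices. ∎

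**From now on we shift time so that the initial time is $t=1$.** Hölder's inequality gives
$$\int_\Omega e^{2|x|^2/(\kappa t)}|u(x,t)|^2dx\le C_\kappa t^{n/2}\qquad(\kappa>4,\ t\ge1).\tag{12}$$

The full Fourier transforms $\mathcal Fu^e$ and $\mathcal Fb$ are now entire. By (5), $\zeta(\zeta\cdot\mathcal Fb)=(\zeta\cdot\zeta)(\mathcal Fb-\mathcal Fu^e)$ on $\mathbb C^n$. Hence $\zeta\cdot\mathcal Fb=0$ whenever $\zeta\cdot\zeta=0$. Differentiating in time gives
$$i\int_{\mathbb R^n}(\zeta\cdot u^e)^2e^{-i\zeta\cdot x}dx+2\zeta'\cdot\hat g(\zeta')=0\qquad(\zeta\cdot\zeta=0)\tag{13}$$
for almost every $t$. These are the Dobrokhotov–Shafarevich relations of all orders, with a boundary term.

## 5. A Gaussian solution has a nonzero profile

Let $\varepsilon(t)=\|u(t)\|_2$. It is nonincreasing, and it never vanishes, by analyticity in time.

### 5.1 The spectral transform

In $\mathbb R^3$ put $\tilde h=\mathcal F\mathbb Ph$. In the half space put
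$$\tilde h(\xi,\eta)=\int_0^\infty\widehat{Wh}(\xi,y)\sin(\eta y)\,dy,\qquad \eta>0.$$
Write the full frequency as $\rho\omega$ with $|\omega|=1$. From (3) and
$$r\int_0^ye^{-r(y-z)}\sin(\eta z)\,dz=\frac{r(r\sin\eta y-\eta\cos\eta y+\eta e^{-ry})}{r^2+\eta^2},$$
we get
$$\tilde h(\rho\omega)=\sum_l\int_\Omega e^{\rho\zeta_l\cdot x}B_l(\omega)h(x)\,dx .$$
The matrices $B_l$ are uniformly bounded. The vectors $\zeta_l$ are $(-i\omega',\pm i\omega_n)$ and $(-i\omega',-|\omega'|)$, or just $-i\omega$ in $\mathbb R^3$. For $x\in\Omega$ and $z\in\mathbb C$,
$$|e^{z\zeta_l\cdot x}|\le e^{|z||x|},\qquad\text{and}\qquad |e^{z\zeta_l\cdot x}|\le e^{|\operatorname{Im}z||x|}\ \text{ if }\operatorname{Re}z\ge0.\tag{14}$$

For fixed $\omega$, the function $\Gamma_t(\rho)=e^{t\rho^2}\tilde u(\rho\omega,t)$ thus extends to an entire function. The equation becomes
$$\Gamma_t=\Gamma_1+\int_1^th_s\,ds,\qquad h_s(z)=ze^{sz^2}\sum_l\int_\Omega e^{z\zeta_l\cdot x}(\zeta_l\cdot u)B_lu\,(x,s)\,dx.\tag{15}$$
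All estimates below are uniform in $\omega$. Plancherel's theorem and the energy equality give Schonbek's Fourier splitting inequality: for every $R>0$,
$$(\varepsilon^2)'+2R^2\varepsilon^2\le CR^{n+2}\sup_{\rho\le R,\ \omega}|\tilde u|^2.\tag{16}$$

### 5.2 The energy cannot decay faster than every power

**Proposition 6.** *There is $N$ such that $t^N\varepsilon(t)$ is unbounded.*

*Proof.* Suppose not. By interpolation with (12), each Taylor coefficient of $\Gamma_t$ at $0$ tends to zero as $t\to\infty$. So
$$\Gamma_1^{(j)}(0)+\int_1^\infty h_s^{(j)}(0)\,ds=0\qquad(j\ge0),\tag{17}$$
and the integrals converge absolutely.

Put $\gamma=1.45$; note that $\gamma^3>3$. Hölder's inequality and (12) with $\kappa=4.2$ bound $\int e^{|x|^2/8t}|u|^2$ by $Ct^{C}\varepsilon^{1.475}$. Therefore
$$\int_\Omega e^{|x|^2/8t}|u|^2dx\le Ct^{-2}\varepsilon(t)^\gamma.\tag{18}$$

We use two families of weights.

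| | $\Theta(z)$ | $R(t)$ | $\ell(t)$ | $\lambda$ |
|---|---|---|---|---|
| I: integer $N\ge1$ | $z^{-2N}$ | $(N/t)^{1/2}$ | $N\log(et/N)$ | $3$ |
| II: real $N\ge1$ | $e^{2N^3/z}$ | $Nt^{-1/3}$ | $3N^2t^{1/3}$ | $1$ |

In both, $\ell(t)=\min_{\rho>0}(\log\Theta(\rho)+t\rho^2)$, the minimum is attained at $R(t)$, and $\ell'=R^2$. Moreover
$$|\Theta(z)e^{tz^2}e^{z\zeta_l\cdot x}|\le e^{\ell(\lambda t)+|x|^2/8t}\quad\text{on the circle }\mathcal C_t=\{|z|=R(\lambda t)\}.\tag{19}$$
For I, this follows from $|z||x|\le2t|z|^2+|x|^2/8t$. For II, write $z=Re^{i\varphi}$, so that $\log|\Theta e^{tz^2}|=tR^2(2\cos\varphi+\cos2\varphi)$. By (14), the last factor adds at most $|x|^2/8t+2tR^2\sin^2\varphi$ if $\cos\varphi\ge0$, and at most $|x|^2/8t+2tR^2$ otherwise. Either way the total is at most $3tR^2+|x|^2/8t$.

**Claim.** With $C$ independent of $N$,
$$\sup_{t\ge1}e^{\ell(t)}\varepsilon(t)\le CR(1)^{n/2+2}D,\qquad D:=\sup_{t\ge1}e^{\ell(\lambda t)}\varepsilon(t)^\gamma.\tag{20}$$
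For family II we assume here that $e^{Mt^{1/3}}\varepsilon(t)$ is bounded for every $M$. This will be deduced from family I.

For $t\le2\lambda$ we have $e^{\ell(t)}\le D\varepsilon(2)^{-\gamma}$, which is enough. Let $t\ge2\lambda$ and $0<\rho\le R(t)$. Define $s_*$ by $R(\lambda s_*)=\rho$, so that $s_*\ge t/\lambda\ge2$. Then
$$2\pi i\,\Theta(\rho)\Gamma_{s_*}(\rho)=\oint_{\mathcal C_1}\frac{\Theta\Gamma_1}{z-\rho}\,dz+\int_1^\infty\!\oint_{\mathcal C_s}\frac{\Theta h_s}{z-\rho}\,dz\,ds.\tag{21}$$
For $\Theta=z^{-j}$ this is the residue theorem: the pole at $\rho$ contributes exactly when $s<s_*$, and the residues at $0$ cancel by (17). For family II, sum the series of $\Theta$ in $1/z$. The extra assumption justifies the interchange.

We have $\oint_{\mathcal C_s}|dz|/|z-\rho|\le C(1+|1-s/s_*|^{-1/2})$. The integral of this bound against $s^{-2}ds$ is bounded independently of $s_*$. So (18), (19) and (21) give $\Theta(\rho)|\Gamma_{s_*}(\rho)|\le CR(1)D$, and hence
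$$e^{-t\rho^2}|\Gamma_{s_*}(\rho)|\le CR(1)De^{-\ell(t)}.$$

For $s$ between $s_*$ and $t$ we have $(s-t)\rho^2\le\ell(\lambda s)-\ell(t)$. If $s\le t$, this holds because $\lambda s\ge t$. If $s\ge t$, it holds because $\ell'\ge\rho^2$ on $[t,s]$. Also $|h_s(\rho)|\le C\rho e^{s\rho^2}s^{-2}\varepsilon(s)^\gamma$. Integrating (15) from $s_*$ to $t$ gives
$$|\tilde u(\rho\omega,t)|\le CR(1)De^{-\ell(t)}.$$
By (16), $(e^{2\ell}\varepsilon^2)'\le CR(t)^{n+2}R(1)^2D^2$. This is integrable since $n+2>3$, which proves the claim.

**Use of family I.** Put $E_M=\sup_t t^M\varepsilon(t)$. Then (20) reads
$$E_N\le CN^C3^NE_{N/\gamma}^\gamma.$$
Let $N_0=3$ and $N_{j+1}=\lfloor\gamma N_j\rfloor$. Then $c\gamma^j\le N_j\le c\gamma^j+C$, with $c>0$ because $3>1/(\gamma-1)$. Taking logarithms and summing gives $\gamma^{-j}\log E_{N_j}\le C+cj\log3$. Hence
$$\log\varepsilon(t)\le c\gamma^j(C+j\log3-\log t).$$
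Choosing the largest $j$ for which the bracket is at most $-1$ gives
$$\varepsilon(t)\le C\exp(-c't^{\log\gamma/\log3}).$$
Since $\gamma^3>3$, the power of $t$ exceeds $1/3$. Family II is therefore available.

**Use of family II.** Put $F_M=\sup_te^{Mt^{1/3}}\varepsilon(t)$. Then (20) gives $F_M\le CM^CF_{M/\gamma}^\gamma$ for $M\ge3$, now with no exponential loss. Hence $\log F_{3\gamma^j}\le C\gamma^j$, and
$$\varepsilon(t)\le\exp\big(\gamma^j(C-3t^{1/3})\big)\quad\text{for all }j.$$
So $\varepsilon(t)=0$ for large $t$, a contradiction. ∎

### 5.3 The profile

Hermite asymptotics for the Navier–Stokes equations go back to Carpio, Fujigaki–Miyakawa and Gallay–Wayne. Here we need the first nonzero term, whatever its order.

**Proposition 7.** *There are an integer $k\ge0$, a number $\nu>0$ and a nonzero real solenoidal field*
$$U(\cdot,t)=\mathcal F^{-1}\big[P(\Xi)e^{-t|\Xi|^2}\big],$$
*with $P$ a homogeneous vector polynomial of degree $k$, such that for all $j\ge0$ and $t\ge1$*
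$$\int_t^{2t}\!\!\int_\Omega(|x|+\sqrt s)^j\,|u\otimes u-U\otimes U|\,dx\,ds\le C_jt^{1+(j-n)/2-k-\nu}.\tag{22}$$
*In the half space, $U$ is odd in $y$ and $U_n=0$.*

*Proof.* Let $k=\sup\{\beta:\varepsilon=O(t^{-n/4-\beta/2})\}$. It is finite by Proposition 6. Let $J$ be the least nonnegative integer greater than $k$. Fix $\alpha$ with $k/2<\alpha<\min(k/2+\delta,J/2)$.

In the region $|x|\le\sqrt t(\log t)^{2/3}$, use $|u|^2\le\|u\|_\infty|u|$, (2) and Cauchy–Schwarz. Outside it, use (12). This gives
$$\int_\Omega e^{2|x|/\sqrt t}|u|^2dx\le Ct^{-1/2-\alpha}.$$
Thus $|h_s(z)|\le Cs^{-1-\alpha}$ for $|z|\le2/\sqrt s$. By Cauchy's estimates, for $j<J$ the $j$th Taylor coefficient of $\Gamma_t$ converges to a bounded function $c_j(\omega)$, with error $O(t^{j/2-\alpha})$. For $\rho\le t^{-1/2}$, the Taylor remainder is $O(\rho^Jt^{J/2-\alpha})$. So in this range
$$\Big|\tilde u(\rho\omega,t)-e^{-t\rho^2}\sum_{j<J}c_j(\omega)\rho^j\Big|\le Ct^{-\alpha}.\tag{23}$$
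The estimate extends to $t^{-1/2}<\rho\le1$: apply it at time $\rho^{-2}$, and integrate $|h_s(\rho)|\le C\rho e^{s\rho^2}s^{-1/2-\alpha}$ from there to $t$.

If all $c_j$ vanished almost everywhere, (16) with $R^2=L/t$ and $L$ large would give $\varepsilon=O(t^{-n/4-\alpha})$. This contradicts the definition of $k$. If $c_j$ is the first nonzero coefficient, (23) gives $\varepsilon\ge ct^{-n/4-j/2}$, which forces $j=k$. Then (16) and the energy equality give
$$\varepsilon(t)^2+\int_t^\infty\|\nabla u\|_2^2\,ds\le Ct^{-n/2-k}.\tag{24}$$

Put $u_\lambda(x,t)=\lambda^{n+k}u(\lambda x,\lambda^2t)$. Use (23) for rescaled frequencies below a small power of $\lambda$, and (24) above it. We find that $u_\lambda$ converges in $L^2(\Omega\times(1,2))$, at a rate $\lambda^{-c_0}$ with $c_0>0$, to the nonzero self-similar solenoidal field $U$ with $\tilde U=c_k(\omega)\rho^ke^{-t\rho^2}$.

By (12), the norm of $u_\lambda$ on $|x|>R$ is at most $C\lambda^Ce^{-cR^2}$. Taking $\lambda=e^{c'R^2}$ with $c'$ small shows that $U$ has Gaussian decay in $L^2$. Splitting at $|x|=\log\lambda$ and rescaling then gives (22).

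It remains to identify $U$. In $\mathbb R^3$, the function $e^{|\Xi|^2}\mathcal FU(\Xi,1)$ is entire and homogeneous, hence a polynomial.

In the half space, extend *all* components of $U$ oddly, and let $P=e^{|\Xi|^2}\mathcal FU(\Xi,1)$. This is entire, and $P'+i\frac{\xi}{|\xi|}P_n$ is homogeneous of degree $k$. Since $\xi/|\xi|$ is not a rational function, all Taylor components of $P$ of degree other than $k$ vanish. So the odd extension has the stated form. In particular it is real analytic, and therefore divergence free on all of $\mathbb R^n$. But $\operatorname{div}'U'$ is odd in $y$ and $\partial_yU_n$ is even. Both must vanish, so $U_n=0$. ∎

## 6. No profile is possible

### 6.1 The half plane

Here $U_2=0$ and $\partial_1U_1=0$. So $U=0$, a contradiction.

### 6.2 The space $\mathbb R^3$

By (13), $\int(\zeta\cdot u)^2(\zeta\cdot x)^jdx=0$ for all null vectors $\zeta$ and all $j\ge0$. By (22) and self-similarity,
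$$\int_{\mathbb R^3}(\zeta\cdot U)^2(\zeta\cdot x)^j\,dx=0\qquad\text{at }t=1.\tag{25}$$

The homogeneous vector polynomials of degree $k$ with $\Xi\cdot P=0$ form a space of dimension
$$3\binom{k+2}2-\binom{k+3}2=\sum_{l=1}^k(2l+1).$$
Let $\mathcal H_l$ be the space of homogeneous harmonic polynomials of degree $l$. For $1\le l\le k$ and $Y\in\mathcal H_l$, our space contains
$$|\Xi|^{k-l}\,\Xi\times\nabla Y\quad(k-l\text{ even}),\qquad |\Xi|^{k-l-1}\,\Xi\times(\Xi\times\nabla Y)\quad(k-l\text{ odd}).$$
These families are inequivalent irreducible representations of $SO(3)$, so by the dimension count they span the space.

The components of $\Xi\times\nabla Y$ are harmonic. The Hecke–Bochner formula, followed by a curl in the second case, gives $U(\cdot,1)=\sum_{l\le k}S_lY_l$ with $Y_l\in\mathcal H_l$, where
$$S_lY=\phi_0(|x|)\,x\times\nabla Y\qquad\text{or}\qquad S_lY=\phi_1(|x|)\nabla Y+\phi_2(|x|)\,Yx.$$
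The radial functions are real and independent of $Y$, and $\phi_0,\phi_2\not\equiv0$. Only one of the two forms occurs for each $l$.

Let $l$ be the largest index with $Y_l\ne0$. Put $\zeta=(1,i,0)$ and $w=x_1+ix_2$. By irreducibility, after a rotation $Y_l$ has a component $c\,\bar w^l$ with $c\ne0$.

Expand $\zeta\cdot U$ in angular frequencies about the $x_3$-axis. The lowest frequency is $1-l$, and its component is $c\,\zeta\cdot S_l\bar w^l$. This equals
$$2ilc\,x_3\phi_0\,\bar w^{l-1}\qquad\text{or}\qquad c\,(2l\phi_1+|w|^2\phi_2)\,\bar w^{l-1}.$$
In either case it has the form $c'Q\bar w^{l-1}$, with $c'\ne0$ and $Q\not\equiv0$ real and axisymmetric. For $j=2l-2$, only the square of this component survives the angular integration in (25). Thus
$$0=c'^2\int Q^2|w|^{4l-4}dx\ne0,$$
a contradiction.

### 6.3 The half space, $n\ge3$

Horizontal profiles are Gaussian solutions of the linear problem, so the nonlinearity must exclude them. Choose a unit vector $\theta\in\mathbb R^{n-1}$ with $\theta\cdot U'\not\equiv0$.

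**An exact identity.** We compare the two formulas (4) and (13) for the wall shear. For $r\in\mathbb C$, put $e_\pm=(\theta,\pm i)$ and
$$d(y)=\int_0^ye^{-z-r(y-z)}dz,\qquad \varphi(x)=e^{-ir\theta\cdot x'}\big[e^{-y}(\theta,0)+r\,d(y)(-\theta,i)\big],$$
$$\Psi(x,t;r)=-e^{(r^2-1)t}\Big[\nabla\varphi+\frac{ir}2e^{-ir\theta\cdot x'}\sum_\pm e^{\pm ry}e_\pm\otimes e_\pm\Big].$$

Let $\mu>0$ and $0<r<1/2$. Take the $\theta$-component of (4) at frequency $\mu r\theta$, multiply by $e^{\mu^2(r^2-1)t}$, and integrate over $t>1$. Use $\int_0^\infty e^{-\mu^2t}\beta_t(y)\,dt=e^{-\mu y}$. By (3) and an integration by parts,
$$\int_0^\infty e^{-\mu y}\,\theta\cdot\widehat{Wf}(\mu r\theta,y)\,dy=-\mu\int_\Omega(\nabla\varphi)(\mu x):u\otimes u\,dx.$$
Eliminating $\theta\cdot\hat g$ by (13) with $\zeta=\mu re_+$, we obtain
$$\mu\int_1^\infty\!\!\int_\Omega\Psi(\mu x,\mu^2t;r):u\otimes u\,dx\,dt=e^{\mu^2(r^2-1)}\int_\Omega e^{-i\mu r\theta\cdot x'-\mu y}\,e_+\cdot a\,dx.\tag{26}$$
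We have
$$|\Psi|\le C(1+|r|)^2e^{-t+|r|^2t+|r||x|},\tag{27}$$
so by (12) both sides of (26) are holomorphic for $|r|<1/2$.

**Passing to the profile.** Write $\Psi=\sum_j\Psi_jr^j$ and $\varsigma=|x|+\sqrt t$. Cauchy's estimate on $|r|=1/\varsigma$ gives $|\Psi_j|\le Ce^{-t}(\varsigma^j+\varsigma^{j-2})$.

Fix an integer $j_0>n+2k+2\nu+2$. Compare the coefficients of $r^j$ in (26), for $j\ge j_0$, as $\mu\to0$. On the right the coefficient is $O(\mu^j)$. On the left, summing (22) over dyadic time intervals and rescaling gives
$$\mu^{n+2k-1}\Big(\int_0^\infty\!\!\int_\Omega\Psi_j:U\otimes U\,dx\,dt+O(\mu^{2\nu})\Big).$$
Hence this integral vanishes for all $j\ge j_0$.

Define, for small $r$,
$$\mathcal Z(r)=\int_1^\infty\!\!\int_\Omega\Psi(x,t;r):U\otimes U\,dx\,dt.$$
Its Taylor coefficients of order $j\ge j_0$ are therefore $-\int_0^1\!\int_\Omega\Psi_j:U\otimes U$. For $t\le1$ and any $L\ge1$, (27) on the circle $|r|=\max(2L,1/\varsigma)$ gives
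$$\sum_{j\ge j_0}L^j|\Psi_j|\le C_L\,\varsigma^{j_0-2}e^{2L|x|}.$$
This is integrable against $|U|^2$ on $\Omega\times(0,1)$. **So $\mathcal Z$ extends to an entire function.**

**A singularity at $r=1$.** Since $U_n=0$,
$$\mathcal Z(r)=-ir\int_1^\infty e^{(r^2-1)t}\int_0^\infty F(r,y,t)\,\chi(r,y)\,dy\,dt,\tag{28}$$
where
$$F=\int_{\mathbb R^{n-1}}(\theta\cdot U')^2e^{-ir\theta\cdot x'}dx',\qquad \chi=\cosh(ry)-e^{-y}+r\,d(y).$$
The function $F$ is the product of a power of $t$, a polynomial in $(r\sqrt t,y/\sqrt t)$, and $e^{-r^2t/2-y^2/2t}$. Since $|\chi|\le Ce^{|r|y}$, the integral (28) is holomorphic throughout $|r|<1$.

For $|r-1|<1/4$, the function $\chi-\frac12e^{ry}$ is bounded on $y>0$, and $e^{ry}$ is bounded on $y<0$. Also $\operatorname{Re}(r^2)/2<1$ there. So, up to a function holomorphic near $r=1$, the function $2i\mathcal Z(r)/r$ equals
$$\int_1^\infty e^{(r^2-1)t}\int_{\mathbb R}Fe^{ry}\,dy\,dt=\int_1^\infty e^{(r^2-1)t}\,t^{-n/2-k}\,Q(r\sqrt t)\,dt.\tag{29}$$
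Here $Q$ is a polynomial, because the Gaussian integral in $y$ cancels the factor $e^{-r^2t/2}$. It is nonzero, because
$$Q(0)=\int_{\mathbb R^n}(\theta\cdot U'(x,1))^2dx>0.$$

Let $cs^p$ be the leading term of $Q(s)$. For $1/2\le r<1$, the $l$th derivative in $r$ of the integrand in (29) is
$$e^{(r^2-1)t}\,t^{\,l+p/2-n/2-k}\big(c\,2^lr^{l+p}+O(t^{-1/2})\big).$$
For large $l$, its integral is unbounded as $r\uparrow1$. So $\mathcal Z$ is not entire, a contradiction.

## 7. Proofs of the theorems

**Proof of Theorem 1.** Condition (2) holds. By §§4–6, $(P_N)$ cannot hold for all $N$. Let $m$ be the first index at which it fails. Proposition 4 gives $m\ge n$ and the expansion (1) with $H\not\equiv0$. ∎

**Proof of Theorem 2.** Let $m$ be the least integer such that $(P_m)$ fails for some real amplitude $\alpha_0$. It exists by the small-data case of Theorem 1. Then $(P_{m-1})$ holds for every real amplitude $\alpha$. Proposition 4 provides coefficients $H_t^\alpha$ in (1), with $H^{\alpha_0}\not\equiv0$.

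Fix $L>|\alpha_0|$. By fact (a), for complex $|\alpha|<3L$ the solutions exist on a common interval $[0,T]$, and are bounded and holomorphic in $\alpha$ with values in $L^q$. By analyticity in time, we can choose $t\in(0,T)$ with $H_t^{\alpha_0}\ne0$.

In Proposition 4, each successive weighted bound depends only on the preceding one, on $T$, and on weighted norms of the datum. So the error in (10) is uniform for real $|\alpha|\le2L$. The two-constants argument of Step 3, applied in the variable $\alpha$, shows that $\alpha\mapsto H_t^\alpha$ is real analytic on $(-2L,2L)$.

This function is not identically zero, so it has finitely many zeros in $[-L,L]$. Every other amplitude in $[-L,L]$ produces an algebraic tail. Since $L$ can be taken arbitrarily large, the theorem follows. ∎
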